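\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PIexp}{PIexp}

\begin{document}

\title[A short proof of Amitsur's conjecture]{A short proof of Amitsur's conjecture
for finite dimensional algebras with a generalized Hopf action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gordienko's theorem on the growth of codimensions
of finite dimensional associative algebras with a generalized Hopf action,
including the formula for the PI-exponent. The upper bound comes from counting
substitutions, and the lower bound from a triangular system of substitutions
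of matrix units. We use no representations of symmetric groups and no alternating
or central polynomials. The proof works in every characteristic, and the existence
of an integer exponent requires only that the Jacobson radical be invariant.
\end{abstract}

\maketitle

\section{Introduction}

According to Amitsur's conjecture, the codimensions of an associative PI-algebra
over a field of characteristic $0$ have an integer exponential rate of growth.
A.~Giambruno and M.\,V.~Zaicev~\cite{GZ} established this in 1999.
In 2012 A.\,S.~Gordienko~\cite[Theorem~5]{G1} proved the analog for finite dimensional
algebras with a generalized $H$-action that admit $H$-invariant Wedderburn decompositions.
This setting, introduced by A.~Berele~\cite{Berele}, covers gradings, Hopf actions, and
actions of groups by automorphisms and anti-automorphisms. Later Gordienko weakened
the invariance hypotheses~\cite{G2, G3}, and Y.~Karasik~\cite{Karasik} treated
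arbitrary PI-algebras with an action of a finite dimensional semisimple Hopf algebra.

The proof in~\cite{G1} goes through $S_n$-cocharacters. Its upper bound needs Berele's
polynomial estimate for their multiplicities. Its lower bound uses the density theorem,
Regev's central polynomial and the trace form to construct non-identities with many
alternating sets of variables, and then estimates the dimensions of the
resulting $S_n$-modules. The generalizations in~\cite{G2, G3} keep the alternating
polynomials.

Here we prove the theorem by exhibiting linearly independent polynomials directly.
We take one non-identity and multiply its variables by ordinary monomials
that have no long decreasing subsequences. One substitution of matrix units for each
of the resulting polynomials shows that they are independent. The $H$-action plays
almost no part, since it stays inside the fixed non-identity.
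The only results that the proof quotes are the Wedderburn--Malcev theorem and
the Robinson--Schensted correspondence.

Several ingredients have a history. The upper bound refines the standard estimate of
codimensions by the number of substitutions of basis elements
(see \cite{BD} and \cite[Lemma~4]{G1}). The closest precedent for the outline of
the proof is the work of E.~Aljadeff, G.~Janssens and Y.~Karasik~\cite{AJK} on ordinary
codimensions in characteristic~$0$. They also sort variables by simple components and
insert polynomials into a fixed non-identity. They use Kemer's theory and obtain the exact
power of $n$, which we do not attempt. Monomials without long decreasing subsequences
were used by V.\,N.~Latyshev~\cite{Latyshev} as a spanning set, in order to bound
codimensions from above, and A.~Regev~\cite{Regev} found the asymptotics of their number.
The corresponding permutations are known to give a basis for the image of the group algebra
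of $S_n$ acting on a tensor power~\cite{BR, RSS}. Our key step,
Lemma~\ref{LemmaStaircase}, is an independence statement of this kind for products of
matrices. It combines the staircase substitution~\cite{AL} with the labelling
from Seidenberg's proof of the Erd\H{o}s--Szekeres theorem~\cite{Seidenberg}.
We know of no earlier reference for this lemma or for Theorem~\ref{TheoremMain}
in positive characteristic.

\subsection{$H$-identities and their codimensions}

All algebras are associative algebras over a field $F$. Let $H$ be an algebra with~$1$.
A \textit{generalized $H$-action} on an algebra $A$, not necessarily unital, is a structure
of a unital left $H$-module on $A$ with the following property: each $h \in H$
admits finitely many $h'_i, h''_i, h'''_i, h''''_i \in H$ with
\begin{equation}\label{EqAction}
h(ab)=\sum_i\bigl((h'_i a)(h''_i b) + (h'''_i b)(h''''_i a)\bigr)
\quad\text{for all } a,b \in A.
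\end{equation}
Such an algebra is \textit{$H$-simple} if $A^2\ne 0$ and its only $H$-invariant
ideals are $0$ and~$A$.

The space $P^H_n$ of multilinear $H$-polynomials is spanned by the expressions
$x^{h_1}_{\sigma(1)}\ldots x^{h_n}_{\sigma(n)}$, where $\sigma\in S_n$, $h_i \in H$,
and $x^h$ is linear in $h$. Such an expression defines the multilinear function
$$A^n \to A, \qquad (a_1,\ldots,a_n)\mapsto (h_1a_{\sigma(1)})\ldots(h_na_{\sigma(n)}).$$
The polynomials that define the zero function are the multilinear
\textit{$H$-identities} of $A$, and they form the subspace $P^H_n\cap\Id^H(A)$.
We identify the quotient $V_n := P^H_n/(P^H_n\cap\Id^H(A))$ with a space of functions.
The $n$th \textit{$H$-codimension} of $A$ is $c^H_n(A):=\dim V_n$.

In this language the question is for which $A$ the following holds.

\begin{conjecture}
The limit $\PIexp^H(A):=\lim\limits_{n\to\infty}\sqrt[n]{c^H_n(A)}$ exists and is an integer.
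\end{conjecture}

\begin{theorem}\label{TheoremMain}
Let $F$ be an algebraically closed field of any characteristic, and let $A$ be a finite
dimensional non-nilpotent $F$-algebra with a generalized $H$-action. Assume that the Jacobson
radical $J$ of $A$ is $H$-invariant.
\begin{enumerate}
\item There are $d\in\mathbb N$, $C_1,C_2>0$ and $r_1,r_2\in\mathbb R$ with
\begin{equation}\label{EqBounds}
C_1n^{r_1}d^n\leqslant c^H_n(A)\leqslant C_2n^{r_2}d^n \quad\text{for all } n\in\mathbb N.
\end{equation}
\item Assume in addition that $A=B\oplus J$, where the subalgebra $B$ is a direct sum of
$H$-invariant ideals $B_1,\ldots,B_q$, each semisimple and $H$-simple. Then $d$ equals
$$d(A):=\max\bigl\{\dim(B_{i_1}\oplus\ldots\oplus B_{i_r}) \bigm|
B_{i_1}JB_{i_2}J\ldots JB_{i_r}\ne 0\bigr\},$$
the maximum being taken over all $r \geqslant 1$ and distinct $i_1,\ldots,i_r$.
\end{enumerate}
\end{theorem}

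\begin{corollary}
The conjecture is true for every such $A$, and $\PIexp^H(A)=d$.
\end{corollary}

\begin{remark}
Theorem~5 of~\cite{G1}, together with its formula for the exponent, is the case where
$F$ has characteristic $0$, $\dim H<\infty$, and the assumption of part~(2) holds.
The invariance of $J$ cannot simply be omitted, because some semigroup graded algebras
have a non-integer exponent~\cite{G4}.
\end{remark}

\section{Generalized Hopf PI-exponent}\label{SectionExponent}

Until the end of Section~\ref{SectionLower}, $A$ is as in Theorem~\ref{TheoremMain}.
The Wedderburn--Malcev theorem (see~\cite[\S11.6]{Pierce}) gives a direct sum of subspaces
$$A=A_1\oplus\ldots\oplus A_s\oplus J,$$
where $A_t\cong M_{k_t}(F)$ are subalgebras and $A_tA_u=0$ for $t\ne u$.
The $A_t$ need not be $H$-invariant. Fix $p\in\mathbb N$ with $J^p=0$, and a basis $E$ of $A$
consisting of the matrix units of all the $A_t$ and of a basis of $J$.

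Call a tuple $(a_1,\ldots,a_n)\in E^n$ \textit{essential} if $f(a_1,\ldots,a_n)\ne 0$ for
some $f\in V_n$. Equivalently, after a reordering of the entries,
\begin{equation}\label{EqProduct}
(h_1a_1)(h_2a_2)\ldots(h_na_n)\ne 0 \quad\text{for some } h_i\in H.
\end{equation}
A tuple \textit{meets} $A_t$ if one of its entries lies in $A_t$. Its \textit{weight}
is the sum of the numbers $\dim A_t=k_t^2$ over the components that it meets. Put
\begin{equation}\label{Eqd}
d:=\text{the largest weight of an essential tuple of any length}.
\end{equation}
Since $A$ is not nilpotent, $s\geqslant 1$. A single matrix unit is an essential tuple,
so $1\leqslant d\leqslant\dim A$.

We will prove~\eqref{EqBounds} for this $d$. The next lemma is needed only for part~(2)
of the theorem.

\begin{lemma}\label{LemmaFormula}
Under the assumption of Theorem~\ref{TheoremMain}\,(2), take for $A_1,\ldots,A_s$ the minimal
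ideals of $B$. Then $d=d(A)$.
\end{lemma}
\begin{proof}
Take a product~\eqref{EqProduct} for an essential tuple of weight $d$. Let
$B_{i_1},\ldots,B_{i_r}$ be the distinct ideals $B_i$ that contain some $a_j$, in the order
of their first occurrence. They are $H$-invariant, so
$B_{i_1}A^+B_{i_2}A^+\ldots A^+B_{i_r}\ne 0$, where $A^+=F1\oplus B\oplus J$ is $A$ with
a unit adjoined. Since $B_i(F1+B)B_j=0$ for $i\ne j$, each $A^+$ can be replaced by $J$.
Therefore $d\leqslant\dim(B_{i_1}\oplus\ldots\oplus B_{i_r})\leqslant d(A)$.

Conversely, for $A_t\subseteq B_i$ let $I_t$ be the ideal of $B_i$ generated by $HA_t$.
It is nonzero, and it is $H$-invariant by~\eqref{EqAction}, so $I_t=B_i$. As $B_i$ is unital,
it equals the product of the ideals $I_t$ over all $A_t\subseteq B_i$.
Thus $B_i$ is spanned by products $(h_1a_1)\ldots(h_ma_m)$, $a_j\in E$, in which
$(a_1,\ldots,a_m)$ meets every $A_t\subseteq B_i$. Expanding a nonzero element of
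$B_{i_1}J\ldots JB_{i_r}$ in such products and in the basis of $J$, we find an essential tuple
that meets all the simple components of $B_{i_1},\ldots,B_{i_r}$.
Therefore $d\geqslant d(A)$.
\end{proof}

In Section~\ref{SectionUpper} we get the upper bound by counting essential tuples.
Section~\ref{SectionGood} contains two lemmas on ordinary monomials and a single matrix algebra.
In Section~\ref{SectionLower} we apply them to an essential tuple of weight $d$
and get the lower bound.

\section{Upper bound}\label{SectionUpper}

\begin{theorem}\label{TheoremUpper}
For all $n\in\mathbb N$ we have $c^H_n(A)\leqslant 2^sp\,(\dim A)^p\,n^{p-1}d^n$.
\end{theorem}
\begin{proof}
A function from $V_n$ is multilinear, so it is determined by its values on the essential
tuples in $E^n$. Hence $c^H_n(A)$ is at most $\dim A$ times the number of these tuples.

Since $HJ\subseteq J$ and $J^p=0$, an essential tuple has $j\leqslant p-1$ entries in $J$.
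There are at most $p$ choices for $j$, and at most $(n\dim A)^{p-1}$ choices for the positions
and values of these entries. There are at most $2^s$ choices for the set of components
that the tuple meets. By~\eqref{Eqd} these components contain at most $d$ elements of $E$,
which leaves at most $d^n$ choices for the other entries.
\end{proof}

\section{Good monomials}\label{SectionGood}

In this section a monomial is a product $w=x_{i_1}\ldots x_{i_m}$ of distinct variables,
$m\geqslant 0$. It is \textit{$(k+1)$-good} if the sequence $i_1,\ldots,i_m$ has no decreasing
subsequence of length $k+1$. We order monomials lexicographically by their sequences of indices.

\begin{lemma}\label{LemmaStaircase}
Let $w=x_{i_1}\ldots x_{i_m}$ be $(k+1)$-good, let $y$ be a further variable, and let
$e_{\alpha\beta}$ be a matrix unit of $M_k(F)$. One can substitute matrix units of $M_k(F)$ for
$y,x_{i_1},\ldots,x_{i_m}$ so that $yw=e_{\alpha\beta}$, while $yw'=0$ for every
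rearrangement $w'$ of $w$ with $w'<w$.
\end{lemma}
\begin{proof}
Let $\ell_j$ be the largest length of a decreasing subsequence of $i_1,\ldots,i_m$ that ends
with $i_j$. Then $1\leqslant\ell_j\leqslant k$. Put $\ell_{m+1}:=\beta$ and substitute
$$y=e_{\alpha\ell_1},\qquad x_{i_j}=e_{\ell_j\ell_{j+1}}\quad(1\leqslant j\leqslant m).$$
Then $yw=e_{\alpha\beta}$. A rearrangement $w'<w$ begins with
$x_{i_1}\ldots x_{i_{j-1}}x_{i_u}$ for some $u>j$ such that $i_u<i_j$. Any decreasing
subsequence ending with $i_j$ can be extended by $i_u$, so $\ell_u>\ell_j$.
Hence $yw'$ begins with $e_{\alpha\ell_j}e_{\ell_u\ell_{u+1}}=0$.
\end{proof}

\begin{example}
For $k=2$ and $w=x_2x_4x_1x_3$ the labels $\ell_j$ are $1,1,2,2$. The substitution is
$y=e_{\alpha1}$, $x_2=e_{11}$, $x_4=e_{12}$, $x_1=e_{22}$, $x_3=e_{2\beta}$. A smaller
rearrangement begins with $x_1$, $x_2x_1$ or $x_2x_3$, and $yx_1=yx_2x_1=yx_2x_3=0$.
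\end{example}

Let $g_k(m)$ be the number of $(k+1)$-good monomials formed from $m$ given variables, each used
once. In particular, $g_k(0)=1$. We estimate it by the Robinson--Schensted
correspondence (\cite{Schensted}; see also~\cite[Chapters~3 and~4]{Fulton}).
Recall that a Young tableau is \textit{semistandard} if its rows increase weakly and its
columns increase strictly. It is \textit{standard} if, moreover, its entries are $1,\ldots,m$,
each occurring once.

\begin{quote}
\textit{Words of length $m$ in positive integers are in bijection with pairs $(P,Q)$
of tableaux of the same shape with $m$ boxes, where $P$ is semistandard and $Q$ is standard.
The entries of $P$ are the letters of the word, with multiplicity. The number of rows of $P$
is the largest length of a strictly decreasing subsequence of the word.}
\end{quote}

\begin{lemma}\label{LemmaCount}
For all $k\geqslant 1$ and $m\geqslant 0$ we have $g_k(m)\geqslant k^{2m}(m+1)^{-2k^2}$.
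\end{lemma}
\begin{proof}
Apply the correspondence to the $k^m$ words in the letters $1,\ldots,k$. Each resulting $P$ has
at most $k$ rows and is determined by the multiplicity of each letter in each row.
So at most $(m+1)^{k^2}$ tableaux $P$ occur, and one of them is paired with at least
$k^m(m+1)^{-k^2}$ standard tableaux $Q$. These all have the same shape, with at most $k$ rows.
Applying the correspondence again, we see that the ordered pairs of these standard tableaux give
distinct permutations of $1,\ldots,m$ with no decreasing subsequence of length $k+1$.
\end{proof}

\section{Lower bound}\label{SectionLower}

Fix an essential tuple $(a_1,\ldots,a_N)$ of weight $d$ and a function $f\in V_N$ with
$f(a_1,\ldots,a_N)\ne 0$. After renumbering the variables and the components, we may assume that
the tuple meets exactly $A_1,\ldots,A_r$, and that $a_t$ is a matrix unit of $A_t$
for $1\leqslant t\leqslant r$. Then $d=k_1^2+\ldots+k_r^2$.

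For $n\geqslant 0$ let $W_n$ be the set of all tuples $\mathbf w=(w_1,\ldots,w_r)$ of
possibly empty monomials such that $w_t$ is $(k_t+1)$-good and each of $x_1,\ldots,x_n$ occurs
exactly once in $w_1\ldots w_r$, with no other variables. Put $y_j:=x_{n+j}$ and
$$f_{\mathbf w}:=f(y_1w_1,\ \ldots,\ y_rw_r,\ y_{r+1},\ \ldots,\ y_N).$$
By~\eqref{EqAction}, replacing one argument of a function from $V_m$ with a product of two new
variables gives a function from $V_{m+1}$. Hence $f_{\mathbf w}\in V_{n+N}$.

\begin{lemma}\label{LemmaIndependent}
The functions $f_{\mathbf w}$, $\mathbf w\in W_n$, are linearly independent.
\end{lemma}
\begin{proof}
Order $W_n$ lexicographically. Given a nontrivial linear combination
$\sum\gamma_{\mathbf v}f_{\mathbf v}$, let $\mathbf w$ be the largest tuple with
$\gamma_{\mathbf w}\ne 0$. For each $t\leqslant r$ substitute matrix units of $A_t$ for $y_t$
and for the variables of $w_t$ as in Lemma~\ref{LemmaStaircase}, so that $y_tw_t=a_t$.
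For $j>r$ put $y_j=a_j$. Then $f_{\mathbf w}$ takes the value $f(a_1,\ldots,a_N)\ne 0$.

Suppose that $f_{\mathbf v}$ does not vanish under this substitution. Then $y_tv_t\ne 0$
for all $t\leqslant r$. Since $y_t\in A_t$ and $A_tA_u=0$ for $u\ne t$, the monomial $v_t$
involves only variables of $w_t$. This holds for every $t$, and $\mathbf v$ uses all of
$x_1,\ldots,x_n$, so $v_t$ is a rearrangement of $w_t$. By Lemma~\ref{LemmaStaircase},
$v_t\geqslant w_t$ for all $t$, and thus $\mathbf v\geqslant\mathbf w$.
Therefore the linear combination takes the value $\gamma_{\mathbf w}f(a_1,\ldots,a_N)\ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
Lemmas~\ref{LemmaIndependent} and~\ref{LemmaCount} and the multinomial theorem give,
for all $n\geqslant 0$,
\begin{align*}
c^H_{n+N}(A)\geqslant|W_n|
&=\sum_{n_1+\ldots+n_r=n}\binom{n}{n_1,\ldots,n_r}\prod_{t=1}^r g_{k_t}(n_t)\\
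&\geqslant\frac{1}{(n+1)^{2d}}\sum_{n_1+\ldots+n_r=n}\binom{n}{n_1,\ldots,n_r}
\prod_{t=1}^r k_t^{2n_t}=\frac{d^n}{(n+1)^{2d}}.
\end{align*}
Hence $c^H_n(A)\geqslant d^{-N}n^{-2d}d^n$ for $n\geqslant N$. The same inequality holds for
$1\leqslant n<N$, since $A^n\ne 0$ implies $c^H_n(A)\geqslant 1$. Together with
Theorem~\ref{TheoremUpper} this proves part~(1). Part~(2) is Lemma~\ref{LemmaFormula}.
\end{proof}

\section{Examples and applications}

\subsection{Group actions, Hopf actions, and gradings}

The consequences drawn in~\cite[Theorems~1, 3, 4]{G1} now follow without any invariant
version of the Wedderburn theorems.

\begin{theorem}\label{TheoremApplications}
Let $A$ be a finite dimensional non-nilpotent algebra over a field $F$. Bounds of the
form~\eqref{EqBounds} hold for
\begin{enumerate}
\item the $G$-codimensions $c_n^{FG}(A)$, if a group $G$ acts on $A$ by automorphisms and
anti-automorphisms, and in particular for the ordinary codimensions;
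\item the $H$-codimensions, if $F$ has characteristic $0$ and $A$ is a module algebra over
a finite dimensional semisimple Hopf algebra $H$;
\item the graded codimensions, if $F$ has characteristic $0$ and $A$ is graded by
a finite group $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose bases in $H$ and $A$. Then $c^H_n(A)$ is the rank of the matrix formed by the coordinates
of the values of basic $H$-monomials on tuples of basis elements. This rank is unchanged
when $F$ is extended, and so are the hypotheses. Thus we may pass to the algebraic closure, and
it remains to check that $J$ is invariant.

In~(1) it is invariant because it is the largest nilpotent ideal. In~(2) we
apply~\cite[Theorem~3.8]{LMS}: in characteristic $0$, the Jacobson radical of a finite
dimensional module algebra over a finite dimensional semisimple Hopf algebra is a submodule.
Finally, (3) is the case $H=(FG)^*$ of~(2). Indeed, the basis $(h_g)_{g\in G}$ dual to $G$ acts
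by the projections onto the homogeneous components. The homogeneous components of an element can
be chosen independently, so reading $x_i^{h_g}$ as a variable of degree $g$ matches the
multilinear $H$-identities with the multilinear graded identities.
\end{proof}

\subsection{Two examples}

\begin{example}
By Lemma~\ref{LemmaStaircase}, the $(k+1)$-good monomials in $x_1,\ldots,x_n$ are linearly
independent modulo the identities of $M_k(F)$. Hence the ordinary codimensions satisfy
$c_n(M_k(F))\geqslant g_k(n)$ over every field.
\end{example}

\begin{example}
Let $A=Fe_1\oplus Fe_2$ with orthogonal idempotents $e_1,e_2$. Let $H$ be spanned by the identity
map and the endomorphism $\varphi$ with $\varphi e_1=e_1+e_2$ and $\varphi e_2=0$. The only
nontrivial invariant ideal is $Fe_2$, so $A$ is not a direct sum of $H$-simple algebras, as
would be required in~\cite{G1, G2}. However, $J=0$ and $(\varphi e_1)e_2\ne 0$,
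so~\eqref{Eqd} gives $\PIexp^H(A)=2$.
\end{example}

\end{document}
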